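\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\GL}{\mathrm{GL}}

\begin{document}

\title[Self-similarity of graph-directed attractors]{A short proof of the dichotomy on the self-similarity of graph-directed attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a strongly connected digraph has a circuit avoiding a vertex $u$. Falconer, Hu and Zhang proved that, for almost every graph-directed system on the line with the convex open set condition (COSC), the attractor at $u$ is not generated by a standard iterated function system with the COSC. We derive this from one observation: in a COSC self-similar set, the product of a gap length $a$ and a very small gap length is also a product of two gap lengths smaller than $a$. Unique factorisation forbids this for a generic graph-directed attractor. We also give one-paragraph proofs of their general algebraic criterion and of the existence of attractors that are not self-similar at all.
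\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{standard iterated function system} (standard IFS) on $\mathbb R$ is a finite family of contracting similarities $f_i$. Exactly one non-empty compact set $K$ satisfies $K=\bigcup_i f_i(K)$ \cite{Hut}. It is called the \emph{attractor}, and sets of this form are \emph{self-similar}.

Graph-directed systems \cite{MW} build several sets from copies of one another. Let $G=(V,E)$ be a finite digraph, possibly with loops and multiple edges. Write $E_w$ for the set of edges leaving $w$ and $\omega(e)$ for the terminal vertex of $e$. We assume throughout that $d_w:=\#E_w\ge2$ for every $w$. A \emph{graph-directed IFS} (GD-IFS) assigns to each edge $e$ a similarity $S_e$ of $\mathbb R$ with ratio $\rho_e$, where $r_e:=|\rho_e|\in(0,1)$. Its \emph{attractors} are the unique non-empty compact sets with
\begin{equation}\label{inv}
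F_w=\bigcup_{e\in E_w}S_e(F_{\omega(e)})\qquad(w\in V).
\end{equation}
Standard IFSs are the case of one vertex. For a directed path $p=e_1\cdots e_k$ put $S_p=S_{e_1}\circ\cdots\circ S_{e_k}$, $r_p=r_{e_1}\cdots r_{e_k}$ and $\omega(p)=\omega(e_k)$. We allow the empty path at $w$, for which $S_p=\mathrm{id}$, $r_p=1$ and $\omega(p)=w$. A \emph{circuit} is a non-empty path that ends where it starts. We use the standard fact \cite{MW} that if non-empty compact sets $J_w$ satisfy $S_e(J_{\omega(e)})\subset J_w$ for all $w$ and $e\in E_w$, then
\begin{equation}\label{lim}
F_w=\bigcap_{m\ge0}J_w^m,\qquad\text{where }
J_w^m:=\bigcup_{p\text{ from }w,\ |p|=m}S_p(J_{\omega(p)}).
\end{equation}

The \emph{convex open set condition} (COSC) asks for non-empty bounded open intervals $U_w$ such that, for each $w$, the sets $S_e(U_{\omega(e)})$, $e\in E_w$, are disjoint subsets of $U_w$. Let $I_w$ be the convex hull of $F_w$. The \emph{convex strong separation condition} (CSSC) asks that the closed intervals $S_e(I_{\omega(e)})$, $e\in E_w$, be disjoint for each $w$.

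When is $F_u$ self-similar? Boore and Falconer \cite{BF} used sets of gap lengths and multiplicatively independent parameters to show, for a class of digraphs, that it need not be. Boore \cite{Boore} gave a geometric criterion for this. He also observed that $F_u$ is always self-similar if every circuit passes through $u$. Falconer, Hu and Zhang \cite{FHZ} completed the dichotomy. For a strongly connected digraph with a circuit avoiding $u$, they proved the following.
\begin{enumerate}
\item[(A)] If the ratios and basic gap lengths are multiplicatively independent, as they are for almost all parameters, then $F_u$ is not the attractor of a COSC standard IFS \cite[Theorem 4.8]{FHZ}.
\item[(B)] The same conclusion holds under weaker algebraic conditions, which also apply without strong connectivity \cite[Lemmas 4.1 and 4.4]{FHZ}.
\item[(C)] For an explicit non-empty class of CSSC systems, $F_u$ is not the attractor of any standard IFS \cite[Theorem 4.10]{FHZ}.
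\end{enumerate}
They deduce (A) from (B), and prove (B) by `ratio analysis'. This method attaches to each gap length the common ratios of the geometric sequences of gap lengths through it, places these ratios in rational cones by means of Dickson's lemma, and derives a dichotomy for how they meet a subcone. It was developed further by Zhang \cite{Zhang}.

We reprove (A), (B) and (C) in full. The new ingredient is the exchange property of Lemma \ref{exchange}, which reduces (A) to comparing the factors on the two sides of one equation $ab=a'b'$. No geometric sequences, ratio sets, cones or Dickson's lemma are needed for it. For (B) we keep from \cite{FHZ} the idea of winding round the circuit, and one use of Dickson's lemma, but discard the ratio sets and their dichotomy. For (C) we use Boore's idea that a small copy of $F_u$ cannot straddle a large gap. We apply it at a single point, instead of locating every similar copy of $F_u$ as in \cite[Theorem 5.6]{FHZ}.

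Section \ref{S2} describes the gap lengths and proves the exchange property. Section \ref{S3} sets up the parameter space. Section \ref{S4} proves (A), (B) and (C), independently of one another, and the Appendix contains the easy half of the dichotomy. No result of \cite{BF,Boore,FHZ} is assumed. Numbered references to \cite{FHZ} follow its arXiv version.

\section{Gap length sets and the exchange property}\label{S2}

\subsection{Gap length sets}

A \emph{gap} of a compact set $K\subset\mathbb R$ is a bounded component of $\mathbb R\setminus K$. We write $\GL(K)$ for the set of lengths of the gaps.

Consider a COSC GD-IFS. By \eqref{lim} we have $I_w\subset\overline{U_w}$. So the intervals $S_e(I_{\omega(e)})$, $e\in E_w$, can be listed from left to right, each ending no later than the next begins. The $d_w-1$ open intervals between consecutive ones, which may be empty, are the \emph{basic gaps} at $w$. Let $\Lambda_w$ be the set of their positive lengths. The following description is known; see \cite[Section 5]{BF} and \cite[Proposition 2.3]{FHZ}.

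\begin{proposition}\label{gaps}
Under the COSC, for every vertex $w$,
\begin{equation}\label{step}
\GL(F_w)=\Lambda_w\cup\bigcup_{e\in E_w}r_e\,\GL(F_{\omega(e)}),
\end{equation}
and consequently
\begin{equation}\label{gl}
\GL(F_w)=\{\lambda r_p:\ p\text{ a possibly empty path from }w,\ \lambda\in\Lambda_{\omega(p)}\}.
\end{equation}
\end{proposition}

\begin{proof}
The intervals $S_e(I_{\omega(e)})$ cover $F_w$, have their endpoints in $F_w$, and meet $F_w$ exactly in the pieces $S_e(F_{\omega(e)})$. So the gaps of $F_w$ are the non-empty basic gaps together with the gaps of these pieces, which is \eqref{step}. Iterating gives \eqref{gl}: a given length can be divided by ratios $r_e$ only finitely often before it exceeds every $|I_z|$, $z\in V$.
\end{proof}

\subsection{The exchange property}

\begin{lemma}\label{exchange}
Let $K$ be the attractor of a COSC standard IFS and let $a\in\GL(K)$. For every sufficiently small $b\in\GL(K)$ there are $a',b'\in\GL(K)$ with
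\[
ab=a'b',\qquad a'<a,\qquad b'<a.
\]
\end{lemma}

\begin{proof}
Apply \eqref{step} to the standard IFS. A small $b$ is not one of its finitely many basic gap lengths, so $b=sb'$, where $b'\in\GL(K)$ and $s$ is one of its finitely many absolute ratios. By \eqref{step} again, $a':=sa\in\GL(K)$. Then $ab=a'b'$ and $a'<a$, while $b'=b/s<a$ once $b$ is small.
\end{proof}

\section{Construction of GD-IFSs from parameters}\label{S3}

We recall the parametrisation of \cite[Section 3]{FHZ}, which gives `almost all' its meaning. Fix an order on each $E_w$. A parameter $x\in\mathbb R^n$, where $n=2\#E-\#V$, consists of ratios $\rho_e\in(-1,1)\setminus\{0\}$ for $e\in E$ and numbers $\xi_w^{(k)}\ge0$ for $w\in V$, $1\le k<d_w$. Put $\sigma_w=\sum_k\xi_w^{(k)}$. Let $M$ be the matrix whose $(w,z)$ entry is the sum of $r_e$ over the edges from $w$ to $z$. Define $P$ to be the set of parameters for which every $\sigma_w$ is positive and $M$ has spectral radius less than $1$. The latter holds, for instance, if all row sums of $M$ are less than $1$.

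For $x\in P$, the vector $l=\sum_{j\ge0}M^j\sigma$ is positive and is the unique solution of
\begin{equation}\label{len}
l_w=\sum_{e\in E_w}r_e\,l_{\omega(e)}+\sum_k\xi_w^{(k)}\qquad(w\in V).
\end{equation}
Given any $\beta\in\mathbb R^V$, let $J_w=[\beta_w,\beta_w+l_w]$. By \eqref{len} we can fill $J_w$ from left to right with closed intervals of lengths $r_el_{\omega(e)}$, $e\in E_w$, separated by spaces of lengths $\xi_w^{(1)},\dots,\xi_w^{(d_w-1)}$. Let $S_e$ be the similarity of ratio $\rho_e$ that maps $J_{\omega(e)}$ onto the interval belonging to $e$. Call the resulting GD-IFS $\Phi(x,\beta)$.

\begin{lemma}\label{construct}
The system $\Phi(x,\beta)$ satisfies the COSC, has $I_w=J_w$, and has basic gap lengths $\xi_w^{(k)}$. It satisfies the CSSC if these are all positive.
\end{lemma}

\begin{proof}
The interiors of the $J_w$ witness the COSC. The endpoints of $J_w$ are endpoints of its first and last subintervals, and $J_w^{m+1}=\bigcup_{e\in E_w}S_e(J^m_{\omega(e)})$. By induction they lie in every $J_w^m$, hence in $F_w$ by \eqref{lim}. Thus $I_w=J_w$, and the other claims hold by construction.
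\end{proof}

\section{Conditions that exclude self-similarity}\label{S4}

Call a finite or infinite path from $u$ \emph{escaping} if none of its edges ends at $u$. If $G$ is strongly connected and some circuit avoids $u$, then there is an infinite escaping path: take a shortest path from $u$ to the circuit, and then go round the circuit for ever.

\begin{definition}
A parameter $x\in P$ is \emph{admissible} if its coordinates are non-zero and $\log|x_1|,\dots,\log|x_n|$ are linearly independent over $\mathbb Q$.
\end{definition}

This is equivalent to \cite[Definition 4.7]{FHZ}. It means that a product of the numbers $r_e$ and $\xi_w^{(k)}$ determines how many times each of them occurs as a factor. The main theorem is as follows.

\begin{theorem}\label{main}
Let $G$ be strongly connected, with a circuit avoiding the vertex $u$. If $x$ is admissible, then for every $\beta$ the attractor $F_u$ of $\Phi(x,\beta)$ is not the attractor of any COSC standard IFS. Lebesgue almost every $x\in P$ is admissible.
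\end{theorem}

\begin{proof}
Suppose that $F_u$ is the attractor of a COSC standard IFS. Put $a=\xi_u^{(1)}$ and $b=\lambda r_p$, where $p$ is a long escaping path and $\lambda\in\Lambda_{\omega(p)}$. By \eqref{gl} both lie in $\GL(F_u)$, and $b$ is as small as we wish. Lemma \ref{exchange} and \eqref{gl} then give gap lengths $\lambda'r_{p'}$ and $\lambda''r_{p''}$, both less than $a$, with
\begin{equation}\label{key}
a\cdot\lambda r_p=\lambda'r_{p'}\cdot\lambda''r_{p''}.
\end{equation}
By admissibility the same coordinates of $x$ occur on both sides. So one of $\lambda',\lambda''$, say $\lambda'$, is the coordinate $a=\xi_u^{(1)}$. Hence $p'$ ends at $u$, and $p'$ is non-empty because $\lambda'r_{p'}<a$. Its last edge $e$ ends at $u$, so $e$ is not an edge of $p$. Thus $r_e$ occurs on the right of \eqref{key} but not on the left, a contradiction.

A parameter that is not admissible lies in a coordinate hyperplane or in one of the countably many hypersurfaces $\prod_i|x_i|^{m_i}=1$ with $m\in\mathbb Z^n\setminus\{0\}$. All of these have measure zero.
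\end{proof}

\begin{example}
Let $V=\{u,v\}$. Give $u$ a loop of ratio $1/2$, an edge to $v$ of ratio $1/3$, and a basic gap of length $11$. Give $v$ a loop of ratio $1/5$, an edge to $u$ of ratio $1/7$, and a basic gap of length $13$. Then $a=11$ and $b=13/(3\cdot5^k)$ are gap lengths of $F_u$. Any smaller gap length than $a$ with numerator $11$ has $2$ or $7$ in its denominator. So it cannot be one of two gap lengths with product $ab=11\cdot13/(3\cdot5^k)$, and the exchange property fails.
\end{example}

We turn to (B). For $A\subset(0,\infty)$ let $\langle A\rangle$ be the multiplicative group generated by $A$. For a circuit $L$ let $A(L)$ and $A(L^c)$ be the sets of ratios $r_e$ of the edges in $L$ and not in $L$, respectively.

\begin{theorem}\label{criterion}
Consider a COSC GD-IFS on a digraph that need not be strongly connected. Let $L$ be a circuit avoiding $u$, and let $v$ be a vertex of $L$ that can be reached from $u$. Suppose that
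\begin{enumerate}
\item[$(i)$] no non-empty product of elements of $A(L^c)$, with repetition allowed, lies in $\langle A(L)\rangle$;
\item[$(ii)$] $\Lambda_u$ and $\Lambda_v$ are non-empty;
\item[$(iii)$] the quotient of the lengths of two different non-empty basic gaps never lies in $\langle A(L)\cup A(L^c)\rangle$.
\end{enumerate}
Then $F_u$ is not the attractor of any COSC standard IFS.
\end{theorem}

The hypotheses of \cite[Lemma 4.1]{FHZ} are these with rational exponents in place of integer ones, so they imply ours. Condition $(i)$ is automatic when the $r_e$ are multiplicatively independent, so \cite[Lemma 4.4]{FHZ} is covered too.

\begin{proof}
Suppose that $F_u$ is the attractor of a COSC standard IFS with absolute ratios $s_1,\dots,s_m$. Choose $a\in\Lambda_u$, $\lambda\in\Lambda_v$ and a path $p$ from $u$ to $v$. Applying \eqref{gl} first to the GD-IFS and then to the standard IFS, we get
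\[
\lambda r_p\,r_L^k=\mu_k\,s_1^{n_1(k)}\cdots s_m^{n_m(k)}\qquad(k\ge0),
\]
with integers $n_i(k)\ge0$ and with $\mu_k$ in a finite set. Pass to a subsequence on which $\mu_k$ is constant and then, for each $i$ in turn, to one on which $n_i(k)$ is non-decreasing (this is Dickson's lemma \cite{Dickson}). Dividing a later term by an earlier one shows that some $r_L^j$, $j\ge1$, is a product of the $s_i$. Multiplication by $s_i$ maps $\GL(F_u)$ into itself by \eqref{step}, so $ar_L^j\in\GL(F_u)$. Hence $ar_L^j=\lambda'r_c$ for a path $c$ from $u$ and some $\lambda'\in\Lambda_{\omega(c)}$. By $(iii)$ we have $\lambda'=a$, so $r_c=r_L^j<1$. Thus $c$ is non-empty, and its first edge is not in $L$ because it leaves $u$. Dividing $r_c=r_L^j$ by those factors of $r_c$ that come from edges of $L$ contradicts $(i)$.
\end{proof}

Finally we allow arbitrary standard IFSs. The next statement is \cite[Theorem 5.6]{FHZ}, a form of \cite[Theorem 1.4]{Boore}.

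\begin{theorem}\label{nosep}
Let $G$ be strongly connected, with a circuit avoiding $u$. Consider a CSSC GD-IFS in which every $I_w$ is $[0,1]$ and every basic gap has the same length $\delta$. If no $F_v$ with $v\ne u$ contains $F_u$ or $1-F_u$, then $F_u$ is not the attractor of any standard IFS.
\end{theorem}

\begin{proof}
Take an infinite escaping path $e_1e_2\cdots$ and put $p_k=e_1\cdots e_k$ for $k\ge0$. The compact sets $C_k=S_{p_k}(F_{\omega(p_k)})$ decrease from $C_0=F_u$ to a single point $z$. If $F_u$ is self-similar, then $z\in f(F_u)\subset F_u$ for some contracting similarity $f$. Let $k$ be the largest index with $f(F_u)\subset C_k$, and put $g=S_{p_k}^{-1}\circ f$ and $v=\omega(p_k)$. Then $g(F_u)\subset F_v$. Since $f(F_u)$ meets $C_{k+1}$ at $z$ but is not contained in it, $g(F_u)$ meets two of the pieces of $F_v$ in \eqref{inv}. So $g(F_u)$ has a gap of length at least $\delta$. By \eqref{gl} no gap of $F_u$ is longer than $\delta$, so $g$ is not a contraction. In particular $k\ge1$, and hence $v\ne u$. As $g$ maps $[0,1]$ into itself, it is $t\mapsto t$ or $t\mapsto1-t$. Now $g(F_u)\subset F_v$ contradicts the hypothesis.
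\end{proof}

\begin{corollary}\label{exist}
Let $G$ be strongly connected, with a circuit avoiding $u$. Let $x$ be a parameter with every $\xi_w^{(k)}$ equal to $\delta>0$ and
\begin{equation}\label{sum}
\sum_{e\in E_w}r_e=1-(d_w-1)\delta\qquad(w\in V).
\end{equation}
Let $s$ be the absolute ratio of the first edge leaving $u$. Suppose that, at every $v\ne u$, each of $s$ and $1-s$ lies in a basic gap of $\Phi(x,0)$. Then $\Phi(x,0)$ satisfies the CSSC and $F_u$ is not the attractor of any standard IFS. Such parameters exist for every such $G$ and $u$.
\end{corollary}

\begin{proof}
By \eqref{sum}, $x\in P$ and $l_w\equiv1$ solves \eqref{len}. Lemma \ref{construct} gives the CSSC and $I_w=[0,1]$. The first subinterval at $u$ is $[0,s]$, so $s\in F_u$ and $1-s\in1-F_u$. Neither point lies in $F_v$ for $v\ne u$, so Theorem \ref{nosep} applies.

For existence, take $\delta$ with $(d_w-1)\delta<1/2$ for all $w$. Give the first edge the ratio $1/2$ at $u$ and the ratio $(1-\delta)/2$ at every other vertex, and choose the remaining ratios to satisfy \eqref{sum}. Then $s=1-s=1/2$ is the midpoint of the first basic gap at every $v\ne u$.
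\end{proof}

\section{Appendix}

For completeness we include the other half of the dichotomy, with its usual first-return proof; see \cite[Lemma 5.1]{Boore} and \cite[Theorem 5.4]{FHZ}.

\begin{proposition}
If every circuit of $G$ passes through $u$, then for any GD-IFS on $G$ the set $F_u$ is the attractor of a standard IFS. This IFS satisfies the COSC if the GD-IFS does.
\end{proposition}

\begin{proof}
Let $R$ be the set of circuits from $u$ that do not visit $u$ before their end. An escaping path with $\#V$ edges would repeat a vertex other than $u$, and so contain a circuit avoiding $u$. Hence $R$ is finite, and every path from $u$ with $\#V$ edges begins with a member of $R$. Expand \eqref{inv} repeatedly, leaving each term alone once its path has returned to $u$. This gives $F_u=\bigcup_{c\in R}S_c(F_u)$.

Under the COSC, $S_c(U_u)\subset U_u$ for $c\in R$. Two different members of $R$ begin with $qe$ and $qe'$, for some path $q$ and distinct edges $e,e'$. Their images of $U_u$ therefore lie in the disjoint sets $S_q(S_e(U_{\omega(e)}))$ and $S_q(S_{e'}(U_{\omega(e')}))$.
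\end{proof}

\end{document}
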